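\documentclass[a4paper,conference]{IEEEtran}

\usepackage{amsmath,amsfonts,cite}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\mat}[1]{\mathsf{#1}}
\renewcommand{\vec}[1]{\mathbf{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Optimal Group Testing Rates in Sublinear Time \\ with Explicit Constant Column Weight Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study nonadaptive group testing with $K=\Theta(N^\theta)$ defectives among $N$ items. The capacity of this problem has so far been attained only with random designs, and only by algorithms that examine every item. We show that, for every $\theta\in(0,1)$, it is attained by a strongly explicit design of exactly constant column weight, with detection time sublinear in $N$. The time is $O(K^{1.56})$ for all $\theta$, and $O(K^{1+\epsilon})$ for $\theta\ge0.53$. If lookup tables of polynomial size are prepared in advance, the expected time is linear in the number of tests for all $\theta$. Previously, neither explicit designs nor sublinear-time algorithms were known to exceed the rate $\ln 2$.
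\end{abstract}

\section{Introduction}

In group testing, which goes back to Dorfman \cite{dorfman}, a few defective items must be found in a large population by testing pools of items. We work in the noiseless model, where a test is positive exactly when its pool contains a defective.

There are $N$ items, and the defective set $\K$ is a uniformly random subset of size $K=\Theta(N^\theta)$, with $\theta\in(0,1)$ fixed. The $T$ tests are nonadaptive, so they are specified by a design $\mat X\in\{0,1\}^{T\times N}$ with one column for each item. A detection algorithm must recover $\K$ exactly, with error probability tending to zero. Its \emph{rate} \cite{BJA} is $\log_2\binom NK/T$. A design has \emph{constant column weight} if all items are in the same number of tests. It is \emph{strongly explicit} if the tests containing a given item can be listed deterministically in time $(\log N)^{O(1)}$. Running times refer to a random access machine with words of $O(\log N)$ bits.

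The COMP algorithm \cite{chan} returns the items that are in no negative test. Aldridge, Johnson and Scarlett \cite{AJS} proved that it has rate $\ln 2\,(1-\theta)$ on a random design of almost constant column weight. On the same design, the DD algorithm \cite{ABJ} has rate $\ln2\,\min\{1,(1-\theta)/\theta\}$ \cite{JAS}, and exhaustive search has rate
\begin{equation}\label{cap}
  C(\theta)=\min\left\{1,\ \ln 2\,\frac{1-\theta}{\theta}\right\}
\end{equation}
\cite{CGHL1}. Coja-Oghlan, Gebhard, Hahn-Klimroth and Loick \cite{CGHL2} then proved that no nonadaptive design exceeds the rate \eqref{cap}. They also attained it in polynomial time, using a random spatially coupled design and an algorithm called SPIV.

Thus \eqref{cap} is the capacity. However, all these designs are random, and all these algorithms take time $\Omega(N)$, although there are only $O(K\log N)$ outcomes to read. Removing either drawback has so far cost a constant factor in the rate. This paper removes both at once, with no loss of rate.

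Our main result (Theorem \ref{mainthm}) is that, for every $\theta\in(0,1)$, a strongly explicit constant column weight design achieves the rate $C(\theta)$ with detection time $N^{1-\Omega(1)}$. The time is always $O(K^{1.56})$, and it is $O(K^{1+\epsilon})$ when $\theta\ge0.53$. Table \ref{tab} compares this with earlier results.

\begin{table}
\centering
\caption{Achievable rates and detection times}
\label{tab}
\renewcommand{\arraystretch}{1.25}
\setlength{\tabcolsep}{3pt}
\begin{tabular}{lccc}
\hline
 & Rate & Time & Explicit \\
\hline
COMP \cite{AJS} & $\ln2\,(1-\theta)$ & $\Omega(N)$ & no \\
DD \cite{JAS} & $\ln2\min\{1,\frac{1-\theta}{\theta}\}$ & $\Omega(N)$ & no \\
SPIV \cite{CGHL2} & $C(\theta)$ & $\Omega(N)$ & no \\
\cite{TS}, integer $1/\theta$ & $\ln2\,(1-\theta)$ & $\Omega(N)$ & yes \\
\cite{WGG} & $\ln2\,(1-\theta)$ & $O(K\log N)$ & no \\
\cite{WGG}, $\theta<1/2$ & $\ln2$ & $O(K^2\log N)$ & no \\
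\hline
Thm.~\ref{mainthm} & $C(\theta)$ & $O(K^{1.56})$ & yes \\
Thm.~\ref{mainthm}, $\theta\ge0.53$ & $C(\theta)$ & $O(K^{1+\epsilon})$ & yes \\
Thm.~\ref{tablethm}, with tables & $C(\theta)$ & $O(K\log N)$ & yes \\
\hline
\end{tabular}
\end{table}

We also show (Theorem \ref{tablethm}) that the same design can be decoded in expected time $O(T)$ for every $\theta$, after a polynomial-time precomputation that does not see the outcomes. Both results are asymptotic. The constants, and the degree of that polynomial, are large.

Explicit designs and fast algorithms have both been studied before, and we build on several of the ideas involved.

Kautz and Singleton \cite{kautz} turn a code into a design by giving each symbol in each position its own test, as we do. Inan \emph{et al.} \cite{IKWO} show that this construction needs only $O(K\log N)$ tests in our regime, and Inan and \"Ozg\"ur \cite{IO} combine order-optimal explicit designs with faster decoding. Tran and Scarlett \cite{TS} obtain the best previous rate that we know for an explicit design. They match the COMP rate of \cite{AJS} when $1/\theta$ is an integer.

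Price and Scarlett \cite{PS} and Cheraghchi and Nakos \cite{CN} achieve time $O(K\log N)$ by testing prefixes of the item labels and searching the resulting tree. Wang, Gabrys and Guruswami \cite{WGG} optimise this method to reach the COMP rate and, with a final DD step, the rate $\ln 2$ for $\theta<1/2$. They ask how much further the number of tests can be reduced. Theorem \ref{mainthm} answers this for sublinear-time algorithms.

From \cite{CGHL2} we take spatial coupling, the counting of unexplained tests block by block, and the use of a clean-up stage. Our new step is to let the prefix length grow along the coupling window, so that the tree search can run at the full rate. High girth supplies independence, as in Gallager's analysis of low-density codes \cite{gallager}. Table lookup for codes of logarithmic length is also a standard device (see, for example, \cite{spielman}).

Section \ref{prelimsec} collects four auxiliary facts, and Section \ref{designsec} constructs the design. Section \ref{algsec} defines the algorithm and proves Theorem \ref{mainthm}. Section \ref{tablesec} proves Theorem \ref{tablethm}.

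\section{Preliminary results}\label{prelimsec}

We need a graph and a code. The graph is $D(5,p)$ of Lazebnik and Ustimenko \cite{LU}.

\begin{lemma}[\cite{LU}]\label{graphlem}
For each prime power $p$ there is a bipartite graph, whose `points' and `lines' are two copies of $\FF_p^5$, with no cycle of length less than $10$. Every vertex has exactly one neighbour with any prescribed first coordinate, and this neighbour can be computed in $O(1)$ field operations.
\end{lemma}

We take $p$ to be a power of $2$, so that $\FF_p$ can be constructed deterministically in time $(\log p)^{O(1)}$ \cite{shoup}.

\begin{lemma}\label{codelem}
For each $\delta>0$ there are $\rho>0$ and a prime power $Q_0$ with the following property. For each fixed power $Q$ of $Q_0$ and all large $n$, one can construct in time $n^{O(1)}$ a linear code over $\FF_Q$ of length $n$ and dimension at least $\rho n$, in which distinct codewords agree in fewer than $\delta n$ positions.
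\end{lemma}

For $Q=Q_0>4/\delta$, this is the standard concatenation of a Reed--Solomon code with a greedily chosen inner code of length $O(\log n)$ \cite{zyablov}. Reading the same generator matrix over an extension field preserves the minimum distance.

Next, with $h$ the binary entropy in bits, define
\[ G(z)=2^{z-1}h(2^{-z}),\qquad 0\le z\le1 . \]
Then $G(0)=0$, $G(1/2)=0.6169\ldots$ and $G(1)=1$.

\begin{lemma}\label{Glem}
The function $G$ is strictly increasing and concave, with $G'(z)=-2^{z-1}\ln(1-2^{-z})$ and $G(z)\ge z$. Further,
\begin{enumerate}
\item if $\zeta\ge1/2$ and $z\le\zeta$, then $G(\zeta)-G(z)\le 2(\zeta-z)\ln2$;
\item for integers $0\le i_0\le i\le s$,
\[ \frac1s\sum_{m=i_0+1}^{i}G'\Big(\frac ms\Big)\ge G\Big(\frac is\Big)-G\Big(\frac{i_0}s\Big)-G\Big(\frac1s\Big). \]
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Differentiation gives the formula for $G'$. With $v=2^{-z}$, it equals $\frac12\sum_{m\ge1}v^{m-1}/m$, which is positive and decreasing in $z$. So $G$ is concave, and hence $G(z)\ge z$.

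For part 1, the slope of the chord over $[z,\zeta]$ is at most $G(\zeta)/\zeta\le2G(1/2)<2\ln2$.

For part 2, we may assume $i>i_0$. Since $G'$ is decreasing, the left side is at least $G(i/s)-G((i_0+1)/s)$. Concavity gives $G((i_0+1)/s)\le G(i_0/s)+G(1/s)$.
\end{IEEEproof}

Finally, put $q=K/N$. In the \emph{independent model}, each item is defective with probability $q$, independently of the others.

\begin{lemma}\label{priorlem}
Let $Z\ge0$ depend only on which items in a fixed set of size $N_1=o(N)$ are defective. For large $N$, the mean of $Z$ is at most twice its mean in the independent model.
\end{lemma}
\begin{IEEEproof}
Our model is the independent model conditioned on $|\K|=K$. This conditioning multiplies the probability of a pattern with $m$ defectives in the fixed set by
\[ \frac{\PP(\mathrm{Bin}(N-N_1,q)=K-m)}{\PP(\mathrm{Bin}(N,q)=K)} . \]
By Stirling's formula, the denominator and the largest value of the numerator are both $(1+o(1))/\sqrt{2\pi K}$.
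\end{IEEEproof}

\section{The design}\label{designsec}

Fix a target rate $0<R\le C(\theta)$, and write
\begin{equation}\label{params}
\begin{gathered}
 \ell=\frac{1-\theta}{R},\qquad \zeta=1-\frac{\theta}{2\ell\ln2},\\
 \beta=\max\{0,\ 1-\theta-\ell G(\zeta)\}.
\end{gathered}
\end{equation}
The condition $R\le C(\theta)$ says that $\ell\ge1-\theta$ and $\ell\ln2\ge\theta$. In particular, $\ell>1/2$ and $1/2\le\zeta<1$.

In outline, each item has an \emph{address} and a \emph{word}, and is in about $\ell\ln N$ tests. The test a fraction $z$ of the way along its column depends on the address and on a prefix of the word. This prefix takes about $N^{\beta+\ell G(z)}$ values, until it becomes the whole word, which happens by $z=\zeta$.

\emph{Constants.} Fix $\epsilon\in(0,1)$, and put $\gamma=\min\{\epsilon/2,\ \ell(1-G(\zeta))\}$. Choose an integer $s$ with $\ell G(1/s)\le\gamma/4$, and set
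\begin{gather*}
 \eta=\tfrac1{500}\min\{\gamma,\ \epsilon^2/s,\ \epsilon\theta(1-\theta)\},\qquad B=\lceil2/\eta\rceil,\\
 J=\lceil s/\epsilon\rceil,\qquad n=\lceil(1+2\epsilon)(\ell/s)\ln N\rceil .
\end{gather*}
Let $d=\lceil\delta n\rceil$ and $\Delta=2Bd$, where the constant $\delta>0$ is so small that, for large $N$,
\begin{equation}\label{small}
 \Delta\le\frac{\epsilon n}{20},\qquad
 (2s)^{2\Delta}\sum_{m\le2\Delta}\binom{2Bn}{m}\le N^{\eta/s}.
\end{equation}
This is possible because $n=\Theta(\log N)$. Take $Q$ as in Lemma \ref{codelem}, with $\ln Q\ge2s/\rho$. From now on $N$ is sufficiently large, and implied constants may depend on $\theta$, $R$ and $\epsilon$. All our exponents have slack, so for computation the real constants can be replaced by nearby rationals.

\emph{Words.} A word is an element of $\FF_Q^k$, where $k=\lfloor(1-\theta-\eta)\log_QN\rfloor\le\rho n$. There are $M=Q^k=\Theta(N^{1-\theta-\eta})$ words. Put $k_0=0$ and, for each \emph{level} $i=1,\dots,s$,
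\[ k_i=\min\big\{k,\ \lceil(\beta+\ell G(i/s))\log_QN\rceil\big\}. \]
Then $k_s=k$. Since $M\le N^{\beta+\ell G(\zeta)}$, whenever $i\ge1$ and $k_i<k$ we have, with $z=i/s$,
\begin{equation}\label{below}
 z<\zeta,\qquad Q^{k-k_i}\le N^{\ell(G(\zeta)-G(z))}\le N^{2(\zeta-z)\ell\ln2}.
\end{equation}
The last step is part 1 of Lemma \ref{Glem}.

Let $f_i\colon\FF_Q^{k_i}\to\FF_Q^n$ be a linear encoder for a $k_i$-dimensional subcode of the code in Lemma \ref{codelem}. Replace any identically zero coordinate of $f_i$ by a nonzero linear form. Then distinct inputs agree in fewer than $d$ coordinates, and each coordinate takes all $Q$ values equally often.

\emph{Addresses and cells.} Let $P$ be the largest integer with
\begin{equation}\label{load}
 (1-q)^{PM/Q}\ge2^{-1/s},
\end{equation}
so that $P\sim Q\ln2/(sqM)=\Theta(N^\eta)$. Let $p=2^r$ satisfy $JP\le p<2JP$. Identify $\FF_p$ with the $r$-bit strings, and so with $\{0,\dots,p-1\}$. Take
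\[ W=\lceil N/(JPp^4M)\rceil=\Theta(N^{\theta-4\eta}) \]
disjoint copies of the graph in Lemma \ref{graphlem}.

For $1\le j\le J$, a point with first coordinate in $[(j-1)P,jP)$ is an \emph{address} of \emph{class} $j$. For $1\le j\le J+s-1$, a line with first coordinate in $[(j-1)n,jn)$ is a \emph{cell} of \emph{block} $j$. At level $i$, an address of class $j$ \emph{uses} its $n$ adjacent cells in block $j+i-1$, ordered by first coordinate. There are $\Theta(N^{\theta+\eta})$ addresses, and each cell is used by at most $sP$ of them.

\emph{Main tests.} An item is a pair consisting of an address and a word. There are at least $N$ pairs. We keep the first $N$, and regard the others as dummy items that are never defective.

Each cell holds $Q$ tests, indexed by $\FF_Q$. For every level $i$ and every $m\le n$, the item with address $a$ and word $(b_1,\dots,b_k)$ is placed in test $f_i(b_1,\dots,b_{k_i})_m$ of the $m$th cell that $a$ uses at level $i$. The number of main tests is
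\[ W(J+s-1)np^4Q\sim\frac{J+s-1}{J}\cdot\frac{Ksn}{\ln2}. \]

\emph{Screening tests.} These are needed only in Section \ref{tablesec}. Write an address as $(a_1,\vec a)\in\FF_p\times\FF_p^4$, and let $a_1^{[i]}$ be $a_1$ with all but its first $i$ bits set to zero. Let $r_0$ be the least integer with $2^{r_0}\ge8JQ/s$, and let $\vec v_i=(1,i,0,0)\in\FF_p^4$. For $r_0<i\le r$, all items at this address are placed in the test of their copy indexed by
\begin{equation}\label{screen}
 \big(i,\ a_1^{[r_0]},\ \vec a+a_1^{[i]}\vec v_i\big).
\end{equation}
There are at most $Wr2^{r_0}p^4$ such tests. This is at most $16r/(sn)\le50\eta\le\epsilon$ times the number of main tests.

The design is strongly explicit, and every column has weight exactly $sn+r-r_0$. Adding up the tests gives
\begin{align}
 T&\le(1+o(1))(1+\epsilon)^2(1+2\epsilon)\,\ell K\log_2N \notag\\
  &\le\frac{1+12\epsilon}{R}\,K\log_2\frac NK . \label{Tbound}
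\end{align}

\section{Sublinear-time detection}\label{algsec}

Each address $a$ has a tree, whose \emph{nodes} at level $i$ are the prefixes of length $k_i$. The root is at level $0$, and the leaves, at level $s$, are the items at $a$. Nodes at different levels are distinct, even if they are equal as strings. The items below a node at level $i\ge1$ all have the same $n$ tests at that level, which we call the tests of the node. Put
\[ u_i=(1+\epsilon)\,2^{i/s-1}(\ell/s)\ln N . \]
The algorithm has two stages.

\emph{Stage 1.} Treat the classes $j=1,\dots,J$ in order. While treating class $j$, call a test \emph{open} if it contains no item accepted in an earlier class. A node at level $i$ \emph{passes} if all its tests are positive and at least $u_i$ of them are open.

For each address of class $j$, start at the root and, level by level, keep those children of kept nodes that pass. If more than $N^{\beta+\gamma}$ nodes are kept at some level, or more than $B$ at level $s$, stop and accept nothing at this address. Otherwise, \emph{accept} the items kept at level $s$.

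\emph{Stage 2.} Treat each address $a$ separately. Call a test \emph{unexplained} if it is positive and contains no item accepted at an address other than $a$. A node is \emph{visible} if more than $\Delta$ of its tests are unexplained.

Consider each visible node at a level $i>(2\zeta-1)s$ that has no visible proper descendant. If exactly one item below it is in no negative main test, \emph{declare} that item defective. The output is the set of declared items.

\begin{theorem}\label{mainthm}
Fix $\theta\in(0,1)$, $0<R\le C(\theta)$ and $\epsilon>0$, and let $\beta$ be given by \eqref{params}. For all large $N$ there is a strongly explicit constant column weight design with
\[ T\le\frac{1+\epsilon}{R}\,K\log_2\frac NK \]
tests, for which a deterministic algorithm recovers $\K$ with error probability $N^{-\Omega(1)}$ in time $O(KN^{\beta+\epsilon})$, with no precomputation.

We always have $\beta<0.553\,\theta$, and $\beta=0$ when $\theta\ge0.53$. Hence the capacity $C(\theta)$ is achievable in time $O(K^{1.56})$ for all $\theta$, and in time $O(K^{1+\epsilon})$ for $\theta\ge0.53$.
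\end{theorem}

The theorem also gives time $O(K^{1+\epsilon})$ at rate $R=0.72\,C(\theta)$ for every $\theta$. Indeed, there $\zeta\ge0.64$, so $G(\zeta)>0.73>R$ and $\beta=0$. Together with the case $\theta\ge0.53$, this shows that almost linear time suffices to beat the COMP rate of \cite{AJS} in every sparsity regime.

Each failure event and each cost below is a union or sum of terms that depend on a single copy of the graph. A copy holds $o(N)$ items. By Lemma \ref{priorlem}, we may therefore work in the independent model, at the cost of a factor $2$ in each bound.

Fix an address $a$ of class $j$, and let $\K_a$ be its set of defectives. A node is \emph{occupied} if a defective lies below it, and \emph{empty} otherwise. We label each test in a cell used by $a$ as
\begin{itemize}
\item \emph{early}, if it contains a defective of class less than $j$;
\item \emph{late}, if it is not early but contains a defective from an address other than $a$;
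\item \emph{free}, otherwise.
\end{itemize}
No other address uses two of these cells, so an item at another address is in at most one of these tests. The labels are therefore independent of each other and of $\K_a$.

A test at level $i$ contains items from at most $s-i$ classes below $j$ and at most $i$ other classes. It has at most $PM/Q$ items from each. By \eqref{load},
\begin{equation}\label{labels}
\begin{gathered}
 \PP(\text{not early})\ge2^{i/s-1},\qquad \PP(\text{free})\ge\tfrac12,\\
 \PP(\text{late}\mid\text{not early})\le1-2^{-i/s}.
\end{gathered}
\end{equation}
We shall often use the following consequence of the distance of the code: if $|\K_a|\le B$, then at most $Bd$ tests of an empty node contain a member of $\K_a$.

An occupied node at level $i\ge1$ is \emph{weak} if fewer than $u_i+\Delta$ of its tests are not early. An empty node at level $i\ge1$ is \emph{deceptive} if at most $\Delta$ of its tests are free and at least $u_i-\Delta$ are late. A node is \emph{viable} if every empty node on its path from the root, including itself but not the root, is deceptive.

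We call $a$ \emph{bad} if $|\K_a|\le B$ and its tree has a weak node, or a viable nondefective leaf, or more than $N^{\beta+\gamma}$ viable nodes at some level. This notion does not refer to the run of the algorithm.

\begin{lemma}\label{badlem}
For any two distinct addresses $a$ and $a'$, we have $\PP(a\text{ is bad}\mid\K_{a'})\le N^{-3\eta}$.
\end{lemma}
\begin{IEEEproof}
Condition on $\K_{a'}$ and on $\K_a$, with $|\K_a|\le B$. The labels remain independent. The bounds \eqref{labels} remain valid outside the cell, if any, that $a$ shares with $a'$. This cell holds at most one test of any node.

Take an occupied node at level $i$. The mean number of its tests that are not early is at least
\[ (n-1)2^{i/s-1}\ge u_i+\frac{\epsilon n}{6}-1\ge u_i+\Delta+\frac{\epsilon n}{10}. \]
By Hoeffding's inequality, it is weak with probability at most $\exp(-\epsilon^2n/50)\le N^{-5\eta}$. There are at most $Bs$ such nodes.

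Now take an empty node at level $i$, and let $w_i=-\ln(1-2^{-i/s})$, so that $\ee^{w_i}\le2s$. For a test $t$, let $V_t$ equal $1$, $\ee^{w_i}$ or $0$ according as $t$ is early, late or free. Outside the shared cell, \eqref{labels} gives $\EE V_t\le1$. If the node is deceptive, we can discard at most $\Delta+1$ of its tests, including any in the shared cell, so that the others satisfy
\[ \prod_t V_t\ge\ee^{w_i(u_i-\Delta-1)} . \]
Apply Markov's inequality, take a union bound over the discarded set, and use \eqref{small}. The node is deceptive with probability at most $N^{\eta/s}\ee^{-w_iu_i}$.

For a node at level $i$, let $i_0$ be the last level at which its path is occupied, with $i_0=0$ if there is none. Different levels have independent labels, and
\[ w_mu_m=(1+\epsilon)(\ell/s)\,G'(m/s)\ln N . \]
By part 2 of Lemma \ref{Glem} and the choice of $s$, the node is viable with probability at most
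\begin{equation}\label{viable}
 N^{\eta+\gamma/2-(1+\epsilon)\ell(G(i/s)-G(i_0/s))}.
\end{equation}
The number of nodes with given $i$ and $i_0$ is at most
\[ BQ^{k_i-k_{i_0}}\le BQ\,N^{\beta+\ell(G(i/s)-G(i_0/s))}. \]
So the mean number of viable nodes is $O(N^{\beta+\eta+\gamma/2})$. Their number exceeds $N^{\beta+\gamma}$ with probability $O(N^{\eta-\gamma/2})$.

It remains to count viable nondefective leaves, using \eqref{viable} with $i=s$. At most $M\le N^\ell$ leaves have $i_0=0$, and they contribute at most $N^{\eta+\gamma/2-\epsilon\ell}$ to the mean. A nondefective leaf with $i_0\ge1$ has $k_{i_0}<k$. By \eqref{below}, each such $i_0$ contributes at most $BN^{\eta+\gamma/2-\ell(1-G(\zeta))}$. By the choice of $\gamma$, both bounds are $O(N^{\eta-\gamma/2})$.

Altogether, $a$ is bad with probability $O(N^{-5\eta})+O(N^{\eta-\gamma/2})\le N^{-3\eta}$.
\end{IEEEproof}

A cell used by $a$ is \emph{spoiled} for $a$ if it is also used by a bad address other than $a$. Let $\E$ be the event that every address has at most $B$ defectives and at most $B$ spoiled cells. The next lemma shows that errors in Stage 1 do not spread.

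\begin{lemma}\label{stagelem}
We have $\PP(\E)=1-O(1/N)$. On $\E$, Stage 1 accepts exactly $\K_a$ at every address $a$ that is not bad.
\end{lemma}
\begin{IEEEproof}
Fix $a$. First, $\PP(|\K_a|>B)\le(qM)^{B+1}=O(N^{-2})$.

Next, choose $B+1$ distinct cells used by $a$ and, for each, another address that uses it. There are at most $(s^2nP)^{B+1}\le N^{2\eta(B+1)}$ choices. Whether a chosen address is bad depends only on the defectives at addresses within graph distance $2$ of it. Apart from $a$ itself, each of these is reached from $a$ by a path of length at most $4$ that starts with the corresponding cell. There are no cycles of length $8$ or less, so these $B+1$ sets of addresses meet only in $a$.

Given $\K_a$, the chosen addresses are thus bad independently. By Lemma \ref{badlem}, the probability that $a$ has more than $B$ spoiled cells is at most $N^{-\eta(B+1)}\le N^{-2}$. A union bound over addresses proves the first claim.

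For the second claim, assume $\E$ and use induction on the class. Suppose $a$ is not bad. By the inductive hypothesis, a test in an unspoiled cell is open if and only if it is not early.

An occupied node has only positive tests, and is not weak. So it has at least $u_i+\Delta-B\ge u_i$ open tests, and it passes. If an empty node passes, each of its free tests is positive and so contains a member of $\K_a$. It then has at most $Bd$ free tests and at least $u_i-B-Bd$ late tests, so it is deceptive.

Hence every kept node is viable. As $a$ is not bad, the limit $N^{\beta+\gamma}$ is never exceeded, and the kept leaves are exactly $\K_a$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{mainthm}]
We use the design of Section \ref{designsec}. The bound on $T$ follows from \eqref{Tbound} on replacing $\epsilon$ by $\epsilon/12$.

We begin with false positives. Assume $\E$, and fix any address $a$, bad or not. By Lemma \ref{stagelem}, a test in an unspoiled cell is unexplained if and only if it is free and contains a member of $\K_a$. An empty node thus has at most $Bd+B\le\Delta$ unexplained tests, so every visible node is occupied. A defective is in no negative test, so every declared item is defective.

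We turn to false negatives. Call an occupied node \emph{masked} if at most $2\Delta$ of its tests are free. On $\E$, an occupied node that is not masked is visible. For an item $x$ at $a$ and $0\le i\le s$, let $F_i(x)$ be the event that $x$ is defective, $|\K_a|\le B$, and the nodes of $x$ at levels $i+1,\dots,s$ are all masked.

We claim that if $\E$ holds and a defective $x$ is not declared, then $F_i(x)$ holds for some $i$ such that one of the following is true:
\begin{enumerate}
\item[(a)] $i\le(2\zeta-1)s$;
\item[(b)] $i\ge1$, $k_i<k$, and another defective lies below the level-$i$ node of $x$;
\item[(c)] $i\ge1$, $k_i<k$, and below that node there is an item whose nodes at levels $i+1,\dots,s$ are empty and have only positive tests.
\end{enumerate}
To see this, let $i$ be the last level at which the node $v$ of $x$ is visible, with $i=0$ if there is none. Then $F_i(x)$ holds. Suppose (a) and (b) both fail. Then $i\ge1$ and $x$ is the only defective below $v$. Visible nodes are occupied, so $v$ has no visible proper descendant, and Stage 2 considers $v$. As $x$ is not declared, some $y\ne x$ below $v$ is in no negative main test. Then (c) holds at the last level where $x$ and $y$ share a node. This proves the claim.

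Put $z=i/s$. In all three cases $z\le\zeta$, so $(1-z)\ell\ln2\ge\theta/2$. The definition of $n$ then gives
\[ 2^{-(s-i)n}\le N^{-(1-z)\ell\ln2-\epsilon\theta}. \]
By \eqref{labels} and \eqref{small}, an occupied node is masked with probability at most $N^{\eta/s}2^{-n}$, given $\K_a$. Therefore
\begin{equation}\label{mask}
 \PP(F_i(x)\mid\K_a)\le \mathbf 1\{x\in\K_a\}\,N^{\eta-\epsilon\theta-(1-z)\ell\ln2}.
\end{equation}

In case (a), we have $(1-z)\ell\ln2\ge2(1-\zeta)\ell\ln2=\theta$.

In case (b), given that $x$ is defective, the second defective exists with probability at most
\[ qMQ^{-k_i}\le N^{-\ell G(z)}\le N^{-\ell z}, \]
and $(1-z)\ell\ln2+\ell z\ge\ell\ln2\ge\theta$.

In case (c), condition on $\K_a$ and fix the second item. Each of its $s-i$ empty nodes has at least $n-\Delta$ tests that contain no member of $\K_a$. None of these may be free. They are not tests of $x$, so this requirement is independent of $F_i(x)$. Its probability is at most $N^{\eta-(1-z)\ell\ln2}$, by \eqref{labels} and \eqref{small}. By \eqref{below}, there are at most $N^{2(\zeta-z)\ell\ln2}$ choices of the second item, and
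\[ 2(1-z)\ell\ln2-2(\zeta-z)\ell\ln2=\theta . \]

Thus, for given $x$ and $i$, each case has probability at most $qN^{2\eta-\epsilon\theta-\theta}$. Summing over $x$ and $i$, the probability that $\E$ holds and some defective is missed is $O(N^{2\eta-\epsilon\theta})=O(N^{-\eta})$.

We now bound the running time, omitting powers of $\log N$. For each test we store the number of accepted items it contains, updating these counts after each class. In Stage 1, the root has at most $QN^{\beta+\gamma/4}$ children, and any other node has at most $QN^{\gamma/4}$. There are $O(KN^\eta)$ addresses, so Stage 1 takes time $O(KN^{\beta+\eta+5\gamma/4})$.

In Stage 2, on $\E$, the cells of an address hold at most $Bn+BQ\le2Bn$ unexplained tests at each level. We skip any address with more. A visible node is determined by any $d$ of its unexplained tests, and is recovered from them by solving a linear system. We try every set of $d$ unexplained tests in distinct cells of one level. By \eqref{small}, this takes $O(N^\eta)$ trials per address. Finding and comparing all visible nodes therefore takes total time $O(KN^{3\eta})$.

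It remains to scan the items below the nodes that Stage 2 considers. On $\E$, such a node at level $i$ lies above a defective $x$ for which $F_i(x)$ holds. So the number of items scanned is at most
\[ Z=\sum_x\ \sum_{(2\zeta-1)s<i\le s}\mathbf 1\{F_i(x)\}\,Q^{k-k_i}. \]
A term with $k_i=k$ has mean at most $q$. By \eqref{below} and \eqref{mask}, any other term has mean at most
\[ qN^{\eta+(2\zeta-1-z)\ell\ln2}\le qN^\eta . \]
Hence $\EE Z=O(KN^\eta)$. We halt if more than $KN^{2\eta}$ items are to be scanned, which adds $O(N^{-\eta})$ to the error probability. The total time is then always $O(KN^{\beta+\epsilon})$.

Finally, we bound $\beta$. Since $1-\theta\le\ell$, $\zeta\ge1/2$ and $G$ is concave,
\begin{align*}
 \beta\le\ell(1-G(\zeta))&=\frac{\theta}{2\ln2}\cdot\frac{1-G(\zeta)}{1-\zeta}\\
 &\le\frac{1-G(1/2)}{\ln2}\,\theta<0.553\,\theta .
\end{align*}
If $\theta\ge0.53$, then $R\le C(\theta)<0.615<G(\zeta)$, so $\beta=0$.
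\end{IEEEproof}

\section{Linear-time detection with tables}\label{tablesec}

The work at one address depends on only $O(\log N)$ tests, so it can be tabulated. The screening tests let us avoid visiting most addresses at all.

\begin{theorem}\label{tablethm}
Fix $\theta\in(0,1)$ and $\epsilon>0$. Take the design of Theorem \ref{mainthm} with $R=C(\theta)$. There are lookup tables, depending only on the design and computable in time $N^{O(1)}$, with which a deterministic algorithm recovers $\K$ with error probability $N^{-\Omega(1)}$ in expected time $O(T)$.
\end{theorem}

\begin{IEEEproof}
We first list the addresses whose screening tests are all positive, by the tree search of \cite{PS,CN}. Within a copy of the graph, a \emph{stem} of depth $i$, for $r_0\le i\le r$, is a pair $(a_1^{[i]},\vec a)$ with $(a_1,\vec a)\in\FF_p^5$. It \emph{survives} if its tests \eqref{screen} at depths $r_0+1,\dots,i$ are positive. We start with all $W2^{r_0}p^4=O(K)$ stems of depth $r_0$, and extend the surviving stems one bit at a time. Every address that holds a defective survives to depth $r$.

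We claim that the mean number of surviving stems at each depth $i$ is $O(K)$. Fix a stem, and condition on the defectives at all addresses of its copy with the same $\vec a$. An address $(a_1',\vec a')$ is in the stem's test at depth $m$ only if
\[ \vec a-\vec a'=\big((a_1')^{[m]}-a_1^{[m]}\big)\vec v_m . \]
If $\vec a'=\vec a$, this means that the address agrees with the stem to depth $m$. If $\vec a'\ne\vec a$, it holds for at most one $m$, because the $\vec v_m$ are pairwise linearly independent.

Let $i_0$ be the greatest depth in $[r_0,i]$ to which an address holding a defective agrees with the stem, with $i_0=r_0$ if there is none. The tests at depths $i_0+1,\dots,i$ are then positive independently. Each contains at most $p2^{-r_0}$ addresses, so by \eqref{load} it is positive with probability at most
\[ qMp\,2^{-r_0}\le\frac{2JQ\ln2}{s}\,2^{-r_0}\le\frac14 . \]
The stem therefore survives with probability at most $4^{-(i-i_0)}$. At most $2^{i-i_0}|\K|$ stems have a given $i_0>r_0$, and at most $2^{i-r_0}O(K)$ have $i_0=r_0$. Summing over $i_0$ proves the claim.

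With tables for arithmetic in $\FF_p$, the search takes expected time $O(Kr)=O(T)$. It lists $O(K)$ addresses on average.

We run Stages 1 and 2 on the listed addresses only. The others hold no defectives, so accepting and declaring nothing there is correct, and Lemma \ref{stagelem} still holds. We also declare nothing at an address where Stage 2 would declare more than $B$ items, which never happens on $\E$. The error bound of Theorem \ref{mainthm} is unaffected.

In Stage 1, the words accepted at an address are determined by whether each of the $snQ$ tests in its cells is negative, positive and open, or neither. In Stage 2, the words declared are determined by whether each is negative, unexplained, or neither. These two functions are the same for all addresses. Each has $3^{snQ}=N^{O(1)}$ inputs, so both can be tabulated in polynomial time, as can the encoders $f_i$.

A listed address then costs $O(\log N)$ operations, to read its tests, consult the tables, and update the counts for at most $B$ items. The expected total time is $O(K\log N)=O(T)$.
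\end{IEEEproof}

\section{Conclusions and future work}

The capacity of nonadaptive group testing is unchanged, for every $\theta\in(0,1)$, if we require together that the design be strongly explicit, that its column weight be constant, and that detection take sublinear time. With polynomial precomputation, it is unchanged even if detection must take expected time linear in the number of tests.

We have not shown that capacity can be reached in time $O(K^{1+\epsilon})$ \emph{without} precomputation when $\theta<0.53$. In our scheme, at least about $\frac12\log_2K$ tests of each item depend on its whole word, so that similar words can be told apart even for the least fortunate defective. These tests cannot guide the tree search, and this is the source of the factor $N^\beta$. It would be interesting to remove this factor, and to find a version of the design that is useful for moderate $N$. We also leave open whether any design lets COMP itself exceed the rate $\ln2\,(1-\theta)$.

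\end{document}
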